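\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\calA}{\mathcal{A}}

\begin{document}

\title{Beurling's uncertainty principle for arbitrary bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Beurling's uncertainty principle on $\R^n$ holds with the bilinear
form $\langle Ax,y\rangle$ in place of the inner product if and only if the
spectral radius of $A$ is at least $1$. In the subcritical case $A=aI$,
$0<a<1$, we find the optimal decay exponent for the function and for its
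Hermite coefficients. This settles the problem, left open by work of Garg and
Thangavelu, of how fast these coefficients must decay. The proofs use geometric
means over families of lines. The uniqueness theorem extends to compact sets of
matrices.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform on $\R^n$ is normalized by
\[
\hat f(y):=\int_{\R^n}\e^{-2\pi\imag\langle x,y\rangle}f(x)\,\diff x,
\]
and extended to $L^2(\R^n)$ as usual. For a real $n\times n$ matrix $A$ and
$f\in L^2(\R^n)$, put
\begin{equation}
K_A(f):=\int_{\R^n}\int_{\R^n}|f(x)\hat f(y)|\,
\e^{2\pi|\langle Ax,y\rangle|}\diff x\,\diff y.
\label{eq-K}
\end{equation}
Beurling's theorem states that $K_I(f)<+\infty$ only for $f=0$. His proof for
$n=1$ was published by H\"ormander \cite{Hor}, and the case of general $n$ is
due to Bonami, Demange, and Jaming \cite{BDJ}. Bonami and Demange
\cite{BD,Dem} placed the theorem among the uncertainty principles attached to
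indefinite quadratic forms.

We answer two questions about \eqref{eq-K}. The first is which bilinear forms
may replace the inner product. A linear change of variables in $f$ only
replaces $A$ by a similar matrix, so it does not reduce the question to $A=I$.
To our knowledge, the answer was not known for general $A$. We write $\rho(A)$
for the largest modulus of a complex eigenvalue of $A$.

\begin{thm}
Let $A$ be a real $n\times n$ matrix.

{\rm(a)} If $\rho(A)\ge1$, and $f\in L^2(\R^n)$ has $K_A(f)<+\infty$, then
$f=0$ a.e.

{\rm(b)} If $\rho(A)<1$, the functions with $K_A(f)<+\infty$ are dense in
$L^2(\R^n)$.
\label{thm-1}
\end{thm}

The second question is what remains of Beurling's theorem under the
\emph{subcritical} condition $K_{aI}(f)<+\infty$, where $0<a<1$. The
subcritical form of Hardy's condition implies exponential decay of the Hermite
coefficients (Vemuri \cite{Vem}). Garg and Thangavelu \cite{GT} took up the
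corresponding problem for Beurling's condition. They showed that $f$ is an
entire vector for the Schr\"odinger representation, and they obtained
exponential decay of the Hermite coefficients when $f$ is also an eigenfunction
of the Fourier transform. Without that extra hypothesis the answer is
different. Let $h_\alpha$, $\alpha\in\mathbb N_0^n$, be the orthonormal Hermite
functions, and let $q=q(a)$ be the solution of
\begin{equation}
a^q=-\cos\frac{\pi q}{2},\qquad 1<q<2.
\label{eq-q}
\end{equation}
There is exactly one, since the left-hand side decreases in $q$ while the
right-hand side increases from $0$ to $1$. For instance, $q(2^{-1/3})=\frac32$.

\begin{thm}
Let $0<a<1$, and let $q$ be given by \eqref{eq-q}.

{\rm(a)} If $f\in L^2(\R^n)$ has $K_{aI}(f)<+\infty$, then there are $c,C>0$
such that
\begin{equation}
|f(x)|+|\hat f(x)|\le C\e^{-c|x|^q},\qquad
|\langle f,h_\alpha\rangle|\le C\e^{-c|\alpha|^{q/2}},
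\label{eq-decay}
\end{equation}
for a.e. $x$ and all $\alpha$.

{\rm(b)} For every $\sigma>q$, there is an $f\in L^2(\R^n)$ with
$K_{aI}(f)<+\infty$ for which both estimates fail when $q$ is replaced by
$\sigma$. In particular, no $a<1$ forces exponential decay of the Hermite
coefficients.
\label{thm-2}
\end{thm}

\begin{rem}
Theorem \ref{thm-1}(a) applies whenever $|\det A|\ge1$. One example is the
weight $\e^{2\pi|x_1y_2-x_2y_1|}$ in the plane, which shows the difficulty. The
hypothesis ties the decay of $f$ along one line to the growth of its
holomorphic extension along a different line, so the one-dimensional theorem
does not apply to either. We pass instead to the geometric mean of $|f|$ over a
family of lines whose directions are permuted by $A$. Its logarithm is
subharmonic, and we prove Beurling's theorem for subharmonic functions.
\end{rem}

\begin{rem}
The relation \eqref{eq-q} is the threshold in Morgan's theorem \cite{Mor} on
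conjugate power weights, and Theorem \ref{thm-2}(b) follows quickly from his
examples. The substance of the theorem is part (a). In Morgan's theorem, and in
its recent extension by Neyt \cite{Neyt}, the weights are prescribed and
regular. The weight implicit in \eqref{eq-K} depends on $f$, and it may vary
irregularly with both scale and direction. Part (a) says that such weights
cannot produce a smaller exponent than the pure powers do.
\end{rem}

\section{A family of subharmonic functions}
\label{sec-pairs}

Let $a,M>0$. We call $(U,\Psi)$ an \emph{$(a,M)$-pair} if
$\Psi:\R\to[0,+\infty)$ is even and convex with $\Psi(0)=0$, if $U$ is
subharmonic in $\C$ with $U(z)=U(-z)=U(\bar z)$, and if
\begin{equation}
U(0)\ge-M,\qquad U(z)\le\Psi(\im z),\qquad
\int_\R\e^{U(t)+\Psi(at)}\diff t\le M.
\label{eq-pair}
\end{equation}
Note that $\Psi$ is nondecreasing on $[0,+\infty)$, and that $U\le0$ on $\R$.

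We now explain how such pairs arise. Let $\calA$ be a nonempty compact set of
real $n\times n$ matrices; until Section \ref{sec-ext} we only need
$\calA=\{A\}$. For the rest of this section, $f\in L^2(\R^n)$ is nonzero and
\begin{equation}
\int_{\R^n}\int_{\R^n}|f(x)\hat f(y)|\,
\exp\Big(2\pi\max_{A\in\calA}|\langle Ax,y\rangle|\Big)\diff x\,\diff y
<+\infty.
\label{eq-KA}
\end{equation}
Then $f$ and $\hat f$ are integrable, so we may take them to be continuous. We
normalize by $\|\hat f\|_{L^1}=1$, and put
\[
\psi(v):=\log\int_{\R^n}|\hat f(y)|\,\e^{2\pi|\langle v,y\rangle|}\diff y,
\qquad \Phi(x):=\sup_{A\in\calA}\psi(Ax).
\]
These functions are even, convex, and lower semicontinuous, take values in
$[0,+\infty]$, and vanish at the origin. By \eqref{eq-KA}, the function
$G:=|f|\,\e^{\Phi}$ is integrable, where $0\cdot\infty=0$. If
$\psi(\epsilon v)<+\infty$ and $x_0\in\R^n$, Fourier inversion extends
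$t\mapsto f(x_0+tv)$ holomorphically to the strip $|\im z|<\epsilon$, with
\begin{equation}
\log|f(x_0+zv)|\le\psi((\im z)\,v).
\label{eq-ext}
\end{equation}
Since $\Phi$ is even and convex, we also have
\begin{equation}
2\Phi(tv)\le\Phi(x_0+tv)+\Phi(x_0-tv),\qquad t\in\R.
\label{eq-mid}
\end{equation}

Fix a ball $D$ on which $|f|\ge\delta>0$. For $|v|\ge1$, Fubini's theorem gives
\[
\int_D\int_\R G(x_0+tv)\,\diff t\,\diff x_0\le
\operatorname{diam}(D)\,\|G\|_{L^1}.
\]
Let $M$ be the larger of $\log(1/\delta)$ and
$\operatorname{diam}(D)\|G\|_{L^1}/|D|$. Then for every probability measure
$\mu$ on $\{|v|\ge1\}$ there is a point $x_0\in D$ such that
\begin{equation}
\log|f(x_0)|\ge-M,\qquad \int\int_\R G(x_0+tv)\,\diff t\,\diff\mu(v)\le M.
\label{eq-base}
\end{equation}

\begin{lem}
Let $E$ be the linear span of the set $\{\psi<+\infty\}$. Then $\Phi$ is finite
on $E$. Moreover, $\psi$ is finite on the range of $AA'$ for all
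$A,A'\in\calA$.
\label{lem-finite}
\end{lem}

\begin{proof}
Let $v\in E$ be a unit vector. The set $\{\psi<+\infty\}$ is convex and
symmetric, so it contains $\epsilon v$ for some $\epsilon>0$. Choose $x_0$ as
in \eqref{eq-base}, with $\mu$ the point mass at $v$. The function
$t\mapsto f(x_0+tv)$ is real-analytic and nonzero at $t=0$, hence nonzero a.e.
It follows that $\Phi(x_0\pm tv)<+\infty$ for a.e. $t$. By \eqref{eq-mid} and
convexity, $\Phi(tv)<+\infty$ for all $t$.

Next, the set $\{\Phi<+\infty\}$ has positive measure, so it spans $\R^n$. Each
$A'\in\calA$ maps this set into $E$, and hence $A'\R^n\subset E$. Consequently,
$\psi(AA'x)\le\Phi(A'x)<+\infty$ for all $x$.
\end{proof}

\begin{lem}
Let $V$ be a subspace of $\R^n$ on which $\psi$ is finite, and let $\mu$ be an
even probability measure with compact support in $\{v\in V:|v|\ge1\}$. Put
$\Psi(t):=\int\psi(tv)\,\diff\mu(v)$, and suppose that
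\begin{equation}
\int\Phi(tv)\,\diff\mu(v)\ge\Psi(at),\qquad t\in\R.
\label{eq-inv}
\end{equation}
Then there is a function $U$ such that $(U,\Psi)$ is an $(a,M)$-pair. Here, $M$
is the constant in \eqref{eq-base}, which does not depend on $\mu$.
\label{lem-pair}
\end{lem}

\begin{proof}
Both $\psi$ and $\Phi$ are finite and convex on $V$, hence continuous there.
Choose $x_0$ as in \eqref{eq-base}, and put
\[
U(z):=\frac12\int\log\big|f(x_0+zv)\,f(x_0+\bar zv)\big|\,\diff\mu(v),
\qquad z\in\C.
\]
The integrand is subharmonic in $z$ and jointly upper semicontinuous, and
$U(0)=\log|f(x_0)|\ge-M$. So $U$ is subharmonic. It has the required symmetries
because $\mu$ is even, and $U(z)\le\Psi(\im z)$ by \eqref{eq-ext}. For real
$t$, \eqref{eq-mid} gives
\[
|f(x_0+tv)f(x_0-tv)|^{1/2}\,\e^{\Phi(tv)}\le
\tfrac12G(x_0+tv)+\tfrac12G(x_0-tv).
\]
We integrate against $\mu$, and use Jensen's inequality and \eqref{eq-inv}, to
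get
\[
\e^{U(t)+\Psi(at)}\le\int G(x_0+tv)\,\diff\mu(v).
\]
The last condition in \eqref{eq-pair} now follows from \eqref{eq-base}.
\end{proof}

\section{Two growth estimates}

The first estimate is Beurling's theorem for subharmonic functions. The device
of pairing the values at $t$ and $\lambda t$, with $\lambda$ approaching
$\imag$, comes from the proofs of the classical theorem in \cite{Hor} and
\cite{Hed}. As there is no Fourier transform to interchange with $\e^U$, the
growth bound needed for the Phragm\'en--Lindel\"of principle must be extracted
from \eqref{eq-pair} itself.

\begin{prop}
There is no $(a,M)$-pair with $a\ge1$.
\label{prop-crit}
\end{prop}

\begin{proof}
Suppose $(U,\Psi)$ is such a pair. It is then a $(1,M)$-pair as well, so the
function $g(t):=U(t)+\Psi(t)$ satisfies $\int_\R\e^g\,\diff t\le M$.

STEP 1. \emph{The growth of $\Psi$ is at most polynomial.} Fix $z_0$ with
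$y_0:=\im z_0>0$ and $U(z_0)>-\infty$. For large $R$, consider harmonic measure
at $z_0$ in the strip $0<\im z<R$, where $U$ is bounded above. The upper edge
has measure $y_0/R$. On the lower edge the density is
\[
\frac1{2R}\,\frac{\sin(\pi y_0/R)}{\cosh(\pi(t-\re z_0)/R)-\cos(\pi y_0/R)},
\]
which is at least $cR^{-2}$ on $[2R,3R]$, with $c>0$ independent of $R$. Since
$U\le0$ on $\R$ and $g\le\e^g$, we find that
\[
U(z_0)\le\frac{y_0}R\Psi(R)+\frac c{R^2}\int_{2R}^{3R}U(t)\,\diff t
\le\frac{y_0}R\Psi(R)+\frac c{R^2}\big(M-R\,\Psi(2R)\big).
\]
Hence $\Psi(2R)\le C\Psi(R)+CR$ for large $R$. By iteration, the number
\[
p_0:=\inf\{p>2:\ \Psi(R)=O(R^p)\text{ as }R\to+\infty\}
\]
is finite.

STEP 2. \emph{An estimate in sectors.} Let $p>p_0$ and $\theta:=\pi/p$. In the
closed upper half-plane, $U(w^{1/p})\le C(1+|w|^\beta)$ for some $\beta<1$. By
the Phragm\'en--Lindel\"of principle, $U(w^{1/p})$ is majorized by the Poisson
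integral of its boundary values. We integrate this inequality over the
semicircle $|w|=r^p$, using
\[
\int_0^\pi\frac{R\sin\omega\,\diff\omega}{R^2+s^2-2Rs\cos\omega}
=\frac1{|s|}\log\bigg|\frac{R+|s|}{R-|s|}\bigg|,
\]
and obtain
\begin{equation}
\int_0^\theta U(r\e^{\imag\phi})\,\diff\phi\le
\int_0^\infty\big(U(t)+U(\e^{\imag\theta}t)\big)\,k_p(t/r)\,\frac{\diff t}t,
\label{eq-sector}
\end{equation}
where
\[
k_p(t):=\frac1\pi\log\bigg|\frac{1+t^p}{1-t^p}\bigg|
=\frac2\pi\operatorname{artanh}\big(\min\{t,1/t\}^p\big).
\]
This kernel satisfies $\int_0^\infty k_p(t)\,\diff t/t=\theta/2$ and
$0\le k_p\le k_2$, while $k_p(t)\ge\frac2\pi t^{-p}$ for $t>1$.

By convexity, $U(\e^{\imag\theta}t)\le\Psi(t\sin\theta)\le\Psi(t)\sin\theta$,
so that
\[
U(t)+U(\e^{\imag\theta}t)\le g(t)-(1-\sin\theta)\Psi(t).
\]
From $g+\log r\le2\sqrt r\,\e^{g/2}$ and the Cauchy--Schwarz inequality, we get
\[
\int_0^\infty g(t)\,k_p(t/r)\,\frac{\diff t}t\le-\frac\theta2\log r+
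2\sqrt M\bigg(\int_0^\infty\frac{k_2(t)^2}{t^2}\,\diff t\bigg)^{1/2},
\]
and the last integral is finite. Finally, the symmetries of $U$ and the
sub-mean value property give
$\int_0^{\pi/2}U(r\e^{\imag\phi})\,\diff\phi\ge-\frac\pi2M$. The left-hand side
of \eqref{eq-sector} is therefore at least
$-\frac\pi2M-(\frac\pi2-\theta)\Psi(r)$. Altogether,
\begin{equation}
\frac\theta2\log r+\frac2\pi(1-\sin\theta)\,r^p\int_r^\infty
\frac{\Psi(t)}{t^{p+1}}\,\diff t\le C_1+\Big(\frac\pi2-\theta\Big)\Psi(r)
\label{eq-master}
\end{equation}
for all $r>0$ and $p>p_0$, where $C_1$ depends only on $M$.

STEP 3. \emph{The limit $p\to p_0$.} If $p_0=2$, we drop the integral in
\eqref{eq-master} and let $p\to2$. This gives $\frac\pi4\log r\le C_1$ for all
$r$, which is absurd.

If $p_0>2$, Fatou's lemma shows that \eqref{eq-master} holds with $p=p_0$. So
the function $T(r):=\int_r^\infty\Psi(t)\,t^{-p_0-1}\diff t$ is finite, and
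there is an $\eta>0$ such that
\[
\eta\,T(r)\le r^{-p_0}\Psi(r)=-r\,T'(r)
\]
for large $r$. Thus $T(r)=O(r^{-\eta})$. As $\Psi$ is nondecreasing, we obtain
$\Psi(r)\le p_0r^{p_0}T(r)=O(r^{p_0-\eta})$, which contradicts the definition
of $p_0$.
\end{proof}

The second estimate adapts Kjellberg's proof of the $\cos\pi\rho$ theorem
\cite{Kj}. It will be important that the constants are uniform.

\begin{prop}
Let $0<a<1$, and let $q$ be given by \eqref{eq-q}. There are $c,C>0$, depending
only on $a$ and $M$, such that every $(a,M)$-pair satisfies
\[
\Psi(t)\ge c\,|t|^q-C,\qquad t\in\R.
\]
\label{prop-sub}
\end{prop}

\begin{proof}
Write $\gamma:=a^q=-\cos(\pi q/2)$, so that $0<\gamma<1$, and put
\[
\ell(t):=\log|1-t^2|+\gamma\log(1+t^2).
\]
The classical Mellin integrals
\[
\int_0^\infty\frac{\log|1-t^2|}{t^{q+1}}\,\diff t=\frac\pi q\cot\frac{\pi q}2,
\qquad
\int_0^\infty\frac{\log(1+t^2)}{t^{q+1}}\,\diff t=\frac{\pi}{q\sin(\pi q/2)}
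\]
show that $\int_0^\infty\ell(t)\,t^{-q-1}\diff t=0$. The function $\ell$ is
negative on $(0,1)$ and increasing on $(1,+\infty)$, so it changes sign once,
from negative to positive. Hence
\begin{equation}
\int_s^\infty\ell(t)\,t^{-q-1}\diff t\ge0,\qquad s>0.
\label{eq-tail}
\end{equation}
We also have
\begin{equation}
\log|1-w^2|+\gamma\log|1+w^2|\ge\ell(|w|),\qquad w\in\C.
\label{eq-angle}
\end{equation}
Indeed, for fixed $|w|$ the left-hand side is concave as a function of
$\cos(2\arg w)\in[-1,1]$, and as $\gamma<1$, the smaller of its two endpoint
values is $\ell(|w|)$.

Fix $R>0$, and put $L:=\Psi(4R)+M$, so that $U-U(0)\le L$ for $|z|\le4R$. Let
$\nu$ be the Riesz measure of $U$, which is even. By Jensen's formula,
$\int_{|\zeta|<4R}\log(4R/|\zeta|)\,\diff\nu(\zeta)\le L$, and therefore
\begin{equation}
\int_{|\zeta|<2R}\log\Big(1+\frac t{|\zeta|}\Big)\diff\nu(\zeta)\le
\begin{cases}L,&0\le t\le2R,\\ Lt/R,&t\ge R.\end{cases}
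\label{eq-jensen}
\end{equation}
The second bound follows from the first by concavity in $t$. In the disk
$|z|<2R$ we write $U-U(0)=W+H$, where
\[
W(z):=\int_{|\zeta|<2R}\log\Big|1-\frac z\zeta\Big|\,\diff\nu(\zeta)
=\frac12\int_{|\zeta|<2R}\log\Big|1-\frac{z^2}{\zeta^2}\Big|\,\diff\nu(\zeta),
\]
and $H$ is harmonic and even, with $H(0)=0$. On each circle $|z|=s<2R$, both
$U-U(0)$ and $W$ are at most $L$ and have nonnegative mean. So the mean of
$|H|$ is at most $4L$. Estimating the Fourier coefficients of $H$, we find that
\begin{equation}
|H(z)|\le8L\sum_{k\ge2}\Big(\frac{|z|}{2R}\Big)^k\le\frac{4L|z|^2}{R^2},
\qquad |z|\le R.
\label{eq-H}
\end{equation}

Let $0<r<R$. By \eqref{eq-tail} and \eqref{eq-angle},
\[
\int_r^\infty\big(W(t)+\gamma W(\imag t)\big)\,t^{-q-1}\diff t\ge0.
\]
Fubini's theorem applies here, since \eqref{eq-jensen} controls the positive
parts. By \eqref{eq-jensen} again, the range $t\ge R$ contributes at most
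$2LR^{-q}/(q-1)$. Together with \eqref{eq-H}, this yields
\begin{equation}
\int_r^R\big(U(t)+\gamma U(\imag t)-(1+\gamma)U(0)\big)\frac{\diff t}{t^{q+1}}
\ge-C_qLR^{-q},
\label{eq-kj}
\end{equation}
where $C_q:=2/(q-1)+8/(2-q)$.

Now put $g(t):=U(t)+\Psi(at)$. The expression in parentheses in \eqref{eq-kj}
is at most $g(t)+2M+\gamma\Psi(t)-\Psi(at)$. Because $\gamma=a^q$, the last two
terms almost cancel:
\[
\int_r^R\big(\gamma\Psi(t)-\Psi(at)\big)\frac{\diff t}{t^{q+1}}
=\gamma\int_{aR}^R\frac{\Psi(t)}{t^{q+1}}\,\diff t
-\gamma\int_{ar}^r\frac{\Psi(t)}{t^{q+1}}\,\diff t\le LR^{-q}.
\]
For the other terms we use $g+2M\le\e^{g+2M}-1$. If $r:=8M\e^{2M}$ and
$R\ge2r$, then
\[
\int_r^R\big(g(t)+2M\big)\frac{\diff t}{t^{q+1}}\le
M\e^{2M}r^{-q-1}-\tfrac14r^{-q}=-\tfrac18r^{-q}.
\]
So \eqref{eq-kj} gives
\[
\Psi(4R)+M=L\ge\frac{(R/r)^q}{8(C_q+1)},\qquad R\ge2r.
\]
As $\Psi$ is even and nonnegative, the assertion follows.
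\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-1}]
(a) Suppose that $f\ne0$, and apply Section \ref{sec-pairs} with $\calA=\{A\}$.
Let $a\e^{\imag\beta}$ be an eigenvalue of $A$ with $a\ge1$, and let
$w\in\C^n$ be a corresponding eigenvector. If the eigenvalue is real, we take
$w$ real and let $\mu$ give mass $\frac12$ to each of $\pm w$. Otherwise,
$\re w$ and $\im w$ are linearly independent, and the vectors
$v(\phi):=\re(\e^{\imag\phi}w)$ satisfy $Av(\phi)=a\,v(\phi+\beta)$. We then
let $\mu$ be the image of $\diff\phi/(2\pi)$ under $\phi\mapsto v(\phi)$,
$0\le\phi<2\pi$. After scaling $w$, the measure $\mu$ is carried by
$\{|v|\ge1\}$.

In both cases $\mu$ is even, and the span $V$ of its support has $A^2V=V$. By
Lemma \ref{lem-finite}, $\psi$ is finite on $V$. Moreover, $a^{-1}A$ preserves
$\mu$, so
\[
\int\Phi(tv)\,\diff\mu(v)=\int\psi(tAv)\,\diff\mu(v)=\Psi(at).
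\]
Lemma \ref{lem-pair} now supplies an $(a,M)$-pair, contrary to Proposition
\ref{prop-crit}.

(b) The series $B:=\sum_{k\ge0}(A^k)^{T}A^k$ converges to a positive definite
matrix with $A^TBA=B-I$. Hence $A^TBA\le\kappa^2B$ for some $\kappa<1$, and
\[
2|\langle Ax,y\rangle|\le\kappa\big(\langle Bx,x\rangle+
\langle B^{-1}y,y\rangle\big).
\]
If $f$ is a polynomial times $\e^{-\pi\langle Bx,x\rangle}$, then $\hat f$ is a
polynomial times $\e^{-\pi\langle B^{-1}y,y\rangle}$, so $K_A(f)<+\infty$.
These functions are dense in $L^2(\R^n)$.
\end{proof}

For Theorem \ref{thm-2} we need two known facts.

(i) Let $1<\sigma\le2$ and $f\in L^2(\R^n)$. Then
$|f(x)|+|\hat f(x)|=O(\e^{-c|x|^\sigma})$ on $\R^n$ for some $c>0$ if and only
if $\langle f,h_\alpha\rangle=O(\e^{-c|\alpha|^{\sigma/2}})$ for some $c>0$.
Both conditions describe the Gelfand--Shilov space $S^{1/\sigma}_{1/\sigma}$;
see \cite{CCK} and \cite{Lan}, respectively.

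(ii) Let $1<s<2$, $s'=s/(s-1)$, and $a>0$, and suppose that
$a^s<-\cos(\pi s/2)$. Then there is a nonzero $u\in L^2(\R)$ with
\[
\int_\R|u(x)|\,\e^{2\pi|ax|^s/s}\diff x<+\infty,\qquad
\int_\R|\hat u(y)|\,\e^{2\pi|y|^{s'}/s'}\diff y<+\infty.
\]
This is the existence part of Morgan's theorem \cite{Mor}; see also \cite{BDJ}.

\begin{proof}[Proof of Theorem \ref{thm-2}]
(a) We may assume that $f\ne0$, and apply Section \ref{sec-pairs} with
$\calA=\{aI\}$. By Lemma \ref{lem-finite}, $\psi$ is finite on $\R^n$. Given a
unit vector $v$, let $\mu$ give mass $\frac12$ to each of $\pm v$. Then
$\Psi(t)=\psi(tv)$, and \eqref{eq-inv} holds with equality. Lemma
\ref{lem-pair} and Proposition \ref{prop-sub} give $\psi(tv)\ge c|t|^q-C$, with
constants independent of $v$. Since $G$ is integrable, we conclude that
\[
\int_{\R^n}|f(x)|\,\e^{c|ax|^q}\diff x<+\infty.
\]
As $K_{aI}(\hat f)=K_{aI}(f)$, an estimate of the same kind holds for $\hat f$.
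In particular, $f$ and $\hat f$ are bounded Lipschitz functions. Hence
$|f|\ge\frac12|f(x)|$ on a ball about $x$ of radius $c'|f(x)|\le1$, for a
suitable $c'>0$, so that
\[
|f(x)|^{n+1}\le C'\int_{|x'-x|\le1}|f(x')|\,\diff x'.
\]
The same applies to $\hat f$. This proves the first estimate in
\eqref{eq-decay}, with a smaller $c$. The second follows from (i).

(b) We may assume that $\sigma\le2$. Pick $s$ with $q<s<\sigma$. Then
$a^s<-\cos(\pi s/2)$, so we may take $u$ from (ii) and put
$f(x):=u(x_1)\cdots u(x_n)$. Young's inequality gives, for $b>0$,
\begin{equation}
b\,|\langle x,y\rangle|\le\sum_{j=1}^n
\Big(\frac{|bx_j|^s}s+\frac{|y_j|^{s'}}{s'}\Big).
\label{eq-young}
\end{equation}
With $b=a$, this shows that $K_{aI}(f)<+\infty$. Suppose that either estimate
in \eqref{eq-decay} held with $\sigma$ in place of $q$. By (i), we would have
$f(x)=O(\e^{-c|x|^\sigma})$. Since $\sigma>s$, \eqref{eq-young} with $b=1$
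would then give $K_I(f)<+\infty$, which is impossible because $f\ne0$.
\end{proof}

\section{An extension involving several matrices}
\label{sec-ext}

The \emph{joint spectral radius} of a nonempty compact set $\calA$ of matrices
is
\[
\rho(\calA):=\lim_{k\to+\infty}\ \max_{A_1,\ldots,A_k\in\calA}
\|A_k\cdots A_1\|^{1/k}.
\]

\begin{thm}
Let $\calA$ be a compact set of real $n\times n$ matrices with
$\rho(\calA)\ge1$. If $f\in L^2(\R^n)$ satisfies \eqref{eq-KA}, then $f=0$ a.e.
\label{thm-3}
\end{thm}

This can apply even if no member of $\calA$ satisfies the hypothesis of Theorem
\ref{thm-1}(a). For example, the exponent $2\pi\max\{b|x_1y_2|,\,c|x_2y_1|\}$,
with $b,c>0$, comes from two nilpotent matrices, and it forces $f=0$ when
$bc\ge1$. For general sets $\calA$ we do not claim a converse.

\section{Proof of the extension}

We use two standard facts about compact sets of matrices. The joint spectral
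radius of a block triangular set is the largest of the joint spectral radii of
its diagonal blocks \cite{BW}. If $\calA$ has no nontrivial common invariant
subspace, there is a norm such that
$\max_{A\in\calA}\|Ax\|=\rho(\calA)\|x\|$ for all $x$ (Barabanov \cite{Bar}).

\begin{proof}[Proof of Theorem \ref{thm-3}]
Suppose that $f\ne0$, and put $a:=\rho(\calA)$. Take a maximal chain
$\{0\}=V_0\subset\cdots\subset V_m=\R^n$ of common invariant subspaces. Let $j$
be the first index for which the action on $V_j/V_{j-1}$ has joint spectral
radius $a$, and pick $v_0\in V_j\setminus V_{j-1}$. By Barabanov's theorem, we
can choose $A_k\in\calA$ so that the vectors
\[
v_{k+1}:=a^{-1}A_kv_k,\qquad k\ge0,
\]
have constant nonzero norm in $V_j/V_{j-1}$. With respect to a fixed
complement, the components $u_k$ of $v_k$ in $V_{j-1}$ satisfy
$u_{k+1}=a^{-1}A_ku_k+O(1)$. They stay bounded, because the joint spectral
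radius on $V_{j-1}$ is less than $a$. After scaling, we thus have
$1\le|v_k|\le C$ for all $k$.

Let $V$ be the span of the vectors $v_k$ with $k\ge2$. By Lemma
\ref{lem-finite}, $\psi$ is finite on each line $\R v_k$, $k\ge2$, and hence on
$V$ by convexity. By the same lemma, so is $\Phi$. Both functions are then
continuous on $V$, and
\[
\Phi(tv_k)\ge\psi(tA_kv_k)=\psi(atv_{k+1}).
\]
We average this inequality over $2\le k\le N+1$ and let $N\to+\infty$. It
follows that \eqref{eq-inv} holds for any weak limit point $\mu$ of the
measures
\[
\frac1{2N}\sum_{k=2}^{N+1}\big(\delta_{v_k}+\delta_{-v_k}\big).
\]
Lemma \ref{lem-pair} gives an $(a,M)$-pair with $a\ge1$, contrary to
Proposition \ref{prop-crit}.
\end{proof}

\end{document}
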